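# A short proof of the compatibility theorem for intertwiners of finite nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamgarpour and Thomas normalized the intertwiners between representations of a finite $p$-group induced from different polarizations, and proved that the normalized operators are compatible. Their proof reduces to Heisenberg groups and then uses the Witt group and the Maslov index. We give a direct proof, using one calculation in the plane $\mathbb F_p^2$ and a short induction. The same argument gives a formula for these operators in which the determinant of a finite abelian group is replaced by the parity of a count.

## 1. Introduction

### 1.1 Setting

Let $p$ be an odd prime, and let $\mathfrak g$ be a Lie ring of $p$-power order and nilpotence class less than $p$. The Campbell–Hausdorff product
$$x*y=x+y+\tfrac12[x,y]+\cdots$$
makes $\mathfrak g$ a group $G$. The omitted terms are $p$-integral multiples of brackets of length at least three. Every finite $p$-group of class less than $p$ arises in this way [Laz].

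Fix $f\in\operatorname{Hom}(\mathfrak g,\mathbb C^\times)$ and put $B(x,y)=f([x,y])$. Write $\perp$ for orthogonality under $B$, and put $R=\mathfrak g^\perp$. By duality of finite abelian groups, subgroups $A,A'\supseteq R$ satisfy
$$|A||A^\perp|=|\mathfrak g||R|,\qquad (A\cap A')^\perp=A^\perp+A'^\perp .$$

A *polarization* is a subring $L$ with $L^\perp=L$. All polarizations have the same order, and any isotropic subring of that order is a polarization. Define $d(L,M)$ by $[L:L\cap M]=p^{d(L,M)}$.

On functions $\phi\colon G\to\mathbb C$ define
$$(u_x\phi)(g)=f(x)^{-1}\phi(x*g),\qquad e_L=\frac1{|L|}\sum_{x\in L}u_x .$$
These operators commute with right translations, and
$$u_xu_y=f(y*x-x-y)\,u_{y*x}. \tag{1}$$
The scalar in (1) is $1$ when $x,y\in L$. Hence $e_L$ is the orthogonal projection onto the induced representation
$$V_L=\{\phi : u_x\phi=\phi\text{ for all }x\in L\}.$$
The standard intertwiner is
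$$\Phi_{L,M}=p^{d(L,M)/2}\,e_L|_{V_M}\colon V_M\to V_L .$$

Put $\psi(t)=e^{2\pi it/p}$ for $t\in\mathbb F_p$. For $c\in\mathbb F_p^\times$ put $\Gamma(c)=\sum_{t\in\mathbb F_p}\psi(ct^2/2)$ and $\gamma(c)=\Gamma(c)/\sqrt p$. We use only the elementary identities
$$\Gamma(c)=\Big(\frac cp\Big)\Gamma(1),\qquad \Gamma(c)\Gamma(-c)=p,\qquad \gamma(1)^2=\Big(\frac{-1}p\Big).$$

### 1.2 Orientations

The theorem is stated in terms of the determinant functor on finite abelian $p$-groups, defined in [KT, §§A.3–A.4]. All numbered references to [KT] are to the arXiv version.

This functor attaches to a group $A$ an $\mathbb F_p$-line $\det A$, which is the top exterior power if $pA=0$. It comes with two structures, both natural in isomorphisms.

**(D1)** For $A'\subseteq A$ there is an isomorphism $\wedge\colon\det A'\otimes\det(A/A')\to\det A$, and these isomorphisms are associative. If $A=A'\oplus A''$ with $|A'|=p^m$ and $|A''|=p^n$, then $\mu'\wedge\mu''=(-1)^{mn}\mu''\wedge\mu'$.

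**(D2)** A perfect pairing $A\times C\to\mathbb C^\times$ induces a perfect pairing $b\colon\det A\times\det C\to\mathbb F_p$. If $A=0$, this is multiplication. If $|A|=p$, the original pairing is $\psi\circ b$. If $C'$ is the annihilator of $A'\subseteq A$, then
$$b(\mu'\wedge\mu'',\nu'\wedge\nu'')=b(\mu',\nu'')\,b(\mu'',\nu'),$$
where $\mu',\mu'',\nu',\nu''$ lie in the determinants of $A',\,A/A',\,C',\,C/C'$ respectively.

These say that the determinant and its duality respect exact sequences. For vector spaces they are the rules for block triangular determinants. No sign appears in (D2) because of the convention $(a_1\wedge\dots\wedge a_n)^*=a_n^*\wedge\dots\wedge a_1^*$ of [KT, (1.8)].

An *oriented polarization* is a pair $\tilde L=(L,o_L)$ with $0\ne o_L\in\det L$. Given $\tilde L$ and $\tilde M$, choose $0\neq j\in\det(L\cap M)$ and write $o_L=j\wedge\mu$ and $o_M=j\wedge\nu$. The form $B$ pairs $L/(L\cap M)$ perfectly with $M/(L\cap M)$. The *relative orientation* is
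$$\theta(\tilde L,\tilde M)=b(\mu,\nu)\in\mathbb F_p^\times/(\mathbb F_p^\times)^2 .$$
(Writing $j$ on the right, as in [KT], changes $\mu$ and $\nu$ by the same sign.) As in [KT, (5.1)], put
$$\beta(\tilde L,\tilde M)=\gamma(1)^{-(d(L,M)-1)^2}\,\gamma\big(\theta(\tilde L,\tilde M)\big).$$

### 1.3 The theorem

**Theorem 1 (Kamgarpour–Thomas).** *The operators $\Psi_{\tilde L,\tilde M}=\beta(\tilde L,\tilde M)^{-1}\Phi_{L,M}$ satisfy $\Psi_{\tilde L,\tilde L}=\mathrm{Id}$ and*
$$\Psi_{\tilde L,\tilde M}\,\Psi_{\tilde M,\tilde N}=\Psi_{\tilde L,\tilde N} \tag{2}$$
*for all oriented polarizations $\tilde L,\tilde M,\tilde N$. In particular $\Psi_{\tilde L,\tilde M}\Psi_{\tilde M,\tilde N}\Psi_{\tilde N,\tilde L}=\mathrm{Id}$, that is,*
$$\Phi_{L,M}\Phi_{M,N}\Phi_{N,L}=\beta(\tilde L,\tilde M)\,\beta(\tilde M,\tilde N)\,\beta(\tilde N,\tilde L)\cdot\mathrm{Id}. \tag{3}$$

This is [KT, Theorem 1.2]. Identity (3) is [KT, (5.2)], the form in which the theorem is proved there. Formula (1.5) of [KT] prints $\beta\Phi$ where (3) requires $\beta^{-1}\Phi$. The two agree when $p\equiv1\pmod4$, and Remark 2 below shows that the inverse is necessary otherwise.

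### 1.4 Previous work

The only earlier proof of the full theorem that I know is that of [KT]. It has four stages.

1. The orbit method and Schur's lemma show that the left side of (3) is a scalar, which is then written as a character sum.
2. Chains of "neighboring" polarizations reduce this scalar to the corresponding one for a Heisenberg group.
3. The Witt group of finite quadratic modules is computed. The scalar is identified with Weil's character of the Maslov index, using the quadratic space of [T1].
4. The length and discriminant of that quadratic space are expressed through relative orientations. This adapts to finite abelian groups the vector space results of [PPS] and [T2].

Lion and Perrin [LP] had proved an analogue of the reduction over local fields. For Heisenberg groups over finite fields, compatible intertwiners are constructed in [GH] and [LL]. Lysenko [Ly] deduces from [LL] a canonical representation for Heisenberg groups of odd order. Fintzen and Kaletha [FK, Proposition A.4.5] recently gave a less computational proof of the formula of [PPS] over fields. These works concern special groups, other ground fields, or a single stage of the argument.

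### 1.5 What is new

Sections 2 and 3 prove Theorem 1 directly from the definitions above. They use no Heisenberg reduction, Witt group, Maslov index or discriminant formula. They do not use the irreducibility of $V_L$ or the unitarity of $\Phi$ either.

I keep one idea from [KT], credited there to Drinfeld: join two polarizations by a chain. The simplification comes from taking steps of index $p$ and checking the *normalized* identity at each step. An arbitrary third polarization then enters only through a line in $\mathbb F_p^2$, and there are three cases to check.

Section 4, which is not needed for Theorem 1, constructs the same operators without determinants. As far as I know, the formula there is new.

## 2. Two rules for the normalizing scalar

Call polarizations $L,M$ *adjacent* if $K=L\cap M$ has index $p$ in each and $E=L+M$ satisfies $[E,E]\subseteq K$.

In that case $E^\perp=K$ and $K^\perp=E$. So $B|_E=\psi\circ\omega$ for a symplectic form $\omega$ on the plane $E/K\cong\mathbb F_p^2$. For each $x\in E\setminus K$, the group
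$$L_x=K+\mathbb Zx$$
is an isotropic subring of order $|L|$, hence a polarization. We call this family a *pencil*. Fix an orientation $o$ of $K$ and put $\tilde L_x=(L_x,o\wedge x)$.

Write $\Psi_{\tilde L,\tilde M}=\lambda(\tilde L,\tilde M)\,e_L|_{V_M}$, so that $\lambda=p^{d/2}\beta^{-1}$.

**Lemma 1.**

**(R1)** *We have $\lambda(\tilde L,\tilde L)=1$. Changing the orientation of $\tilde L$ multiplies $\lambda(\tilde L,\tilde N)$ and $\lambda(\tilde N,\tilde L)$ by one and the same sign, independent of $\tilde N$.*

**(R2)** *In a pencil, suppose that $\omega(x,y)\neq0$, and let $\tilde N$ be any oriented polarization containing $y$. Then*
$$\lambda(\tilde L_x,\tilde N)=\Gamma(\omega(y,x))\,\lambda(\tilde L_y,\tilde N).$$

*Proof.* We have $\theta(\tilde L,\tilde L)=1$, and scaling either orientation by $c$ scales $\beta$ by $(\frac cp)$. This gives (R1).

For (R2), put $d=d(L_x,N)$, $J=L_x\cap N$ and $J'=L_y\cap N$. Since $y\in N$, we have $J\subseteq L_x\cap y^\perp=K$. Hence
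$$J=K\cap N,\qquad J'=J+\mathbb Zy,\qquad L_y/J=K/J\oplus J'/J .$$
The two summands have orders $p^{d-1}$ and $p$, so $d(L_y,N)=d-1$. In the perfect pairing of $L_x/J$ with $N/J$, the annihilator of $K/J$ has order $p$ and contains $y$. It is therefore $J'/J$.

Write $o=j\wedge\mu$ and $o_N=j\wedge y\wedge\nu$, where
$$j\in\det J,\qquad \mu\in\det(K/J)=\det(L_y/J'),\qquad \nu\in\det(N/J').$$
By (D1), $o\wedge y=(-1)^{d-1}(j\wedge y)\wedge\mu$. Together with (D2), this gives
$$\theta(\tilde L_x,\tilde N)=b(\mu\wedge x,\,y\wedge\nu)=\omega(x,y)\,b(\mu,\nu),\qquad \theta(\tilde L_y,\tilde N)=(-1)^{d-1}b(\mu,\nu).$$
Consequently
$$\frac{\beta(\tilde L_x,\tilde N)}{\beta(\tilde L_y,\tilde N)}=\gamma(1)^{3-2d}\Big(\frac{-1}p\Big)^{d-1}\Big(\frac{\omega(x,y)}p\Big)=\gamma(\omega(x,y)).$$
The ratio of the $\lambda$'s is thus $\sqrt p/\gamma(\omega(x,y))=\Gamma(\omega(y,x))$. ∎

## 3. Proof of Theorem 1

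This section uses nothing about $\lambda$ or orientations except (R1) and (R2). By (R1), $\Psi_{\tilde L,\tilde L}=\mathrm{Id}$, and the truth of (2) does not depend on the three orientations.

**Lemma 2.** *Identity (2) holds when $L$ and $M$ are adjacent and $N$ is arbitrary.*

*Proof.* Let $K,E,\omega$ be as in §2. Brackets of length at least three in $E$ lie in $[E,K]$, on which $f$ is trivial. So for $v,w\in E$, formula (1) gives
$$u_vu_w=\psi\big(\tfrac12\omega(w,v)\big)\,u_{w*v},\qquad w*v\in w+v+K. \tag{4}$$
In particular $e_Lu_v=e_L$ for $v\in L$. For $k\in K$ it follows that $e_Lu_{w*k}=e_Lu_ku_w=e_Lu_w$. The set $w*K$ lies in $w+K$ and has the same size, so the two are equal. Hence $e_Lu_w$ depends only on $w$ modulo $K$.

Fix $\phi\in V_N$ and define $F(w)=e_Lu_w\phi$, a function on the plane $E/K$. Then
$$e_L\phi=F(0),\qquad e_Le_M\phi=\frac1p\sum_{w\in M/K}F(w). \tag{5}$$
We may insert $u_v$ to the left of $u_w$ if $v\in L$, and to its right if $v\in N\cap E$. By (4),
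$$F(w)=\psi\big(\tfrac12\omega(w,v)\big)\,F(w+v)\qquad (v\in L), \tag{6}$$
$$F(w)=\psi\big(\tfrac12\omega(v,w)\big)\,F(w+v)\qquad (v\in N\cap E). \tag{7}$$

There is an element $z\in N\cap E$ outside $K$. Otherwise $E=K^\perp\subseteq(N\cap E)^\perp=N+K$, which would give $E=(N\cap E)+K=K$.

Choose $x\in L\setminus K$ and $y\in M\setminus K$ so that $z$ is one of $y$, $x$ or $x+y$. Put $c=\omega(x,y)\ne0$. We may assume that $\tilde L=\tilde L_x$ and $\tilde M=\tilde L_y$. Then $\lambda(\tilde L,\tilde M)=\Gamma(-c)$ by (R1) and (R2).

In each case we find a scalar $s$ with $e_Le_M\phi=s\,e_L\phi$, and we compute $r=\lambda(\tilde M,\tilde N)/\lambda(\tilde L,\tilde N)$. Identity (2) amounts to $\Gamma(-c)\,rs=1$.

- **Case $z=y$.** By (7), $F(ty)=F(0)$ for all $t\in\mathbb F_p$, so (5) gives $s=1$. By (R2), $r=1/\Gamma(-c)$.

- **Case $z=x$.** Comparing (6) and (7) with $v=x$ and $w=ty$ gives $F(ty)=\psi(ct)F(ty)$. So $F(ty)=0$ for $t\neq0$, and $s=1/p$. By (R2) with $x$ and $y$ exchanged, $r=\Gamma(c)$.

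- **Case $z=x+y$.** By (6) with $v=tx$, and then by (7),
$$F(ty)=\psi(-ct^2/2)\,F(tz)=\psi(-ct^2/2)\,F(0).$$
So $s=\Gamma(-c)/p$. By (R2),
$$\lambda(\tilde M,\tilde N)=\Gamma(c)\,\lambda(\tilde L_z,\tilde N),\qquad \lambda(\tilde L,\tilde N)=\Gamma(-c)\,\lambda(\tilde L_z,\tilde N).$$
So $r=\Gamma(c)/\Gamma(-c)$.

Since $\Gamma(c)\Gamma(-c)=p$, we have $\Gamma(-c)\,rs=1$ in all three cases. ∎

The next lemma is an index-$p$ version of [KT, Lemma 2.6]. Its proof is the usual induction of Kirillov [Ki].

**Lemma 3.** *Any two polarizations are joined by a chain of polarizations in which consecutive members are adjacent.*

*Proof.* We use induction on $|\mathfrak g|$. If $R=\mathfrak g$, the only polarization is $\mathfrak g$.

Otherwise take an ascending central series of $\mathfrak g$ with factors of order $p$. In the first term not contained in $R$, choose $a\notin R$. Then $pa\in R$ and $[a,\mathfrak g]\subseteq R$. Hence $\mathfrak h=a^\perp$ has index $p$. The identity $[a,[x,y]]=[[a,x],y]+[x,[a,y]]$ shows that $\mathfrak h\supseteq[\mathfrak g,\mathfrak g]$, so $\mathfrak h$ is a subring.

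Let $L$ be a polarization not contained in $\mathfrak h$. Then $a\notin L$, and $K=L\cap\mathfrak h$ has index $p$ in $L$ and contains $R$. So $L'=K+\mathbb Za$ is isotropic of order $|L|$. Moreover
$$[L+L',L+L']\subseteq[L,L]+[a,\mathfrak g]\subseteq K .$$
Thus $L'$ is a polarization adjacent to $L$ and contained in $\mathfrak h$.

It remains to join two polarizations contained in $\mathfrak h$. They are polarizations for $(\mathfrak h,f|_{\mathfrak h})$, so by induction a chain joins them in $\mathfrak h$. Its members are isotropic subrings of the same order as its ends, so they are also polarizations of $\mathfrak g$. ∎

*Proof of Theorem 1.* Take a chain $L=P_0,\dots,P_n=M$ as in Lemma 3 and orient its members. By (R1) we may assume that $\tilde L=\tilde P_0$ and $\tilde M=\tilde P_n$. Applying Lemma 2 repeatedly gives, for every $\tilde N$,
$$\Psi_{\tilde L,\tilde N}=C\,\Psi_{\tilde M,\tilde N},\qquad\text{where } C=\Psi_{\tilde P_0,\tilde P_1}\cdots\Psi_{\tilde P_{n-1},\tilde P_n}.$$
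Taking $\tilde N=\tilde M$ shows that $C=\Psi_{\tilde L,\tilde M}$. This proves (2), and (3) follows. ∎

**Remark 1.** The right side of (3) depends only on the images of $L,M,N$ in the symplectic module $(\mathfrak g/R,B)$. The reduction to the Heisenberg case [KT, Theorem 1.4] is therefore a corollary.

**Remark 2.** Take a pencil, for instance in the Heisenberg Lie ring of order $p^3$, and elements with $x+y+z=0$ and $\omega(x,y)=1$. For the triple $\tilde L_x,\tilde L_y,\tilde L_z$, each $\beta$ in (3) equals $\gamma(1)$. The triple product of the operators $\beta\Phi$ is then $\gamma(1)^6=(\frac{-1}p)$. So the inverse in Theorem 1 is needed when $p\equiv3\pmod4$.

## 4. The same operators without determinants

A *half-system* of a finite abelian $p$-group $A$ is a subset $S$ with $A\setminus\{0\}=S\sqcup(-S)$. The use of half-systems to compute quadratic characters goes back to Gauss's lemma. For related substitutes for determinants modulo squares, see [Ca] and [Lad].

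Let $I$ be the arc $\{e^{i\vartheta}:0<\vartheta\le2\pi/p\}$. For half-systems $S,T$ of polarizations $L,M$, with $d=d(L,M)$, put
$$n(S,T)=|S\cap(-T)|+\#\{(s,t)\in S\times T: f([s,t])\in I\},$$
$$\lambda'(S,T)=(-1)^{n(S,T)+d}\,\Gamma(-1)^d,\qquad \Psi'_{S,T}=\lambda'(S,T)\,e_L|_{V_M}.$$

**Theorem 2.** *For all half-systems $S,T,U$ of polarizations, $\Psi'_{S,S}=\mathrm{Id}$ and $\Psi'_{S,T}\Psi'_{T,U}=\Psi'_{S,U}$. If $\mathfrak g\ne0$, one can assign to each oriented polarization $\tilde L$ a half-system $S(\tilde L)$ of $L$ so that $\Psi_{\tilde L,\tilde M}=\Psi'_{S(\tilde L),S(\tilde M)}$.*

*Proof.* For the first assertion it suffices, by §3, to verify (R1) and (R2) with half-systems in place of orientations. The arc $I$ meets each coset of the $p$-th roots of unity in the unit circle exactly once. Therefore:

$(*)$ If a character of $\mathfrak g$ is nontrivial on a subgroup $A$, it maps exactly $|A|/p$ elements of each coset of $A$ into $I$. This number is odd.

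*Rule (R1).* Clearly $n(S,S)=0$. Replace one element $s\in S$ by $-s$. If $s\in M$, the first term of $n(S,T)$ changes by one and the second is unchanged. If $s\notin M$, the first term is unchanged. The second then changes, modulo $2$, by $\#\{t\in M:B(s,t)\in I\}$, which is odd by $(*)$. Either way $\lambda'$ changes sign. The same argument applies to the second variable, and (R1) follows.

*Rule (R2).* Put $H=\{1,\dots,(p-1)/2\}$. In a pencil, fix a half-system $S$ of $K$ and give $L_x$ the half-system $S_x=S\cup(Hx+K)$. Suppose that $c=\omega(x,y)\ne0$ and $y\in N$. As in Lemma 1,
$$J=L_x\cap N=K\cap N,\qquad J'=L_y\cap N=J+\mathbb Zy=K^\perp\cap N,$$
and $d(L_x,N)=d(L_y,N)+1$.

By (R1) we may choose the half-system $T$ of $N$ to contain $S_y\cap N$. Then neither $S_x$ nor $S_y$ meets $-T$. So $n(S_x,T)-n(S_y,T)$ is the sum over $t\in T$ of
$$\#\{s\in Hx+K:B(s,t)\in I\}-\#\{s\in Hy+K:B(s,t)\in I\}.$$
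For $t\notin J'$, the character $B(\cdot,t)$ is nontrivial on $K$, so the two counts agree by $(*)$. For $t\in J$ both counts vanish. The remaining $t$ form the set $Hy+J$, and for them the second count vanishes. Hence
$$n(S_x,T)-n(S_y,T)=|K|\,|J|\cdot\#\{(k,l)\in H^2: ckl=1\text{ in }\mathbb F_p\}.$$
The involution $(k,l)\mapsto(l,k)$ of the last set has one fixed point if $c$ is a square, and none otherwise. So $(-1)^{n(S_x,T)-n(S_y,T)}=-(\frac cp)$, and
$$\lambda'(S_x,T)/\lambda'(S_y,T)=\Big(\frac cp\Big)\Gamma(-1)=\Gamma(\omega(y,x)).$$
This is (R2).

*Comparison.* Fix an oriented polarization $\tilde N$ and a half-system $U$ of $N$. Let $S$ be a half-system of $L$, and put $d=d(L,N)$. Then
$$\lambda'(S,U)/\lambda(\tilde L,\tilde N)=\pm\gamma(1)^{d-d^2}=\pm1 .$$
Since $L$ contains the centre of $\mathfrak g$, it is nonzero. Negating one element of $S$ reverses this sign, so we can choose $S(\tilde L)$ to make it $+1$. The two compatibility statements now give
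$$\Psi'_{S(\tilde L),S(\tilde M)}=\Psi'_{S(\tilde L),U}\big(\Psi'_{S(\tilde M),U}\big)^{-1}=\Psi_{\tilde L,\tilde N}\,\Psi_{\tilde M,\tilde N}^{-1}=\Psi_{\tilde L,\tilde M}.\qquad∎$$

The definition of $\Psi'$ is invariant under automorphisms of $(\mathfrak g,f)$. So the space of families $(\phi_S)$ with $\phi_S=\Psi'_{S,T}\phi_T$ is a representation of $G$ attached to $f$ with no choice of polarization. Constructing such a representation was the goal of [KT], and this construction of it needs no determinant functor.

## References

[Ca] P. Cartier, *Sur une généralisation des symboles de Legendre–Jacobi*, Enseign. Math. 16 (1970), 31–48.

[FK] J. Fintzen and T. Kaletha, *Supercuspidal representations and types via double covers and the Fourier–Weil representation*, arXiv:2611.31396.

[GH] S. Gurevich and R. Hadani, *Quantization of symplectic vector spaces over finite fields*, arXiv:0705.4556.

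[Ki] A. A. Kirillov, *Unitary representations of nilpotent Lie groups*, Uspekhi Mat. Nauk 17 (1962), 57–110.

[KT] M. Kamgarpour and T. Thomas, *Compatible intertwiners for representations of finite nilpotent groups*, Represent. Theory 15 (2011), 407–432; arXiv:0909.5670.

[Lad] F. Ladisch, *The character of the Weil representation of a finite abelian group of odd order*, arXiv:2303.09676.

[Laz] M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954), 101–190.

[LL] V. Lafforgue and S. Lysenko, *Geometric Weil representation: local field case*, Compos. Math. 145 (2009), 56–88.

[LP] G. Lion and P. Perrin, *Extension des représentations de groupes unipotents p-adiques*, in Lecture Notes in Math. 880, Springer.

[Ly] S. Lysenko, *Towards canonical representations of finite Heisenberg groups*, arXiv:2104.14890.

[PPS] R. Parimala, R. Preeti and R. Sridharan, *Maslov index and a central extension of the symplectic group*, K-Theory 19 (2000), 29–45.

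[T1] T. Thomas, *The Maslov index as a quadratic space*, Math. Res. Lett. 13 (2006), 985–999.

[T2] T. Thomas, *The character of the Weil representation*, arXiv:math/0610644.
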